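# Segre classes and lexicographic ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Macaulay's theorem, the Hilbert polynomials of closed subschemes of projective space are exactly those of lexicographic ideals. Segre classes do for integral closures what Hilbert polynomials do for ideals, so one may ask which classes are Segre classes.

We answer this question completely in $\mathbb P^n$ for $n\le 4$, and for curves in every projective space. Once again the lexicographic ideals realize every possibility. As an application, we determine all possible values of the first four coefficients of Aluffi's Segre zeta function.

## 1. Introduction

The *Segre class* measures excess intersection in the theory of Fulton and MacPherson [Fu]. Let $Z\subsetneq\mathbb P^n$ be a closed subscheme over a field $\Bbbk$ of characteristic zero. The push-forward of $s(Z,\mathbb P^n)$ to $\mathbb P^n$ is recorded by the *Segre degrees*
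$$s_j(Z)=\deg s^j(Z,\mathbb P^n)=-\int(-E)^jH^{n-j}\qquad(1\le j\le n),$$
where $E$ is the exceptional divisor of the blow-up along $Z$ and $H$ is the hyperplane class.

Cid-Ruiz [CR1, Theorem A] proved that two nested ideal sheaves have the same integral closure exactly when they have the same Segre degrees. In the same way, two nested ideal sheaves are equal exactly when they have the same Hilbert polynomial. Macaulay [Mac] determined which polynomials are Hilbert polynomials. We study the corresponding problem for Segre degrees.

Given $(s_1,\dots,s_n)\in\mathbb Z^n$, define its *Macaulay coefficients* $a_1,\dots,a_n$ by
$$1-\sum_{j=1}^ns_jt^j\equiv\sum_{j=0}^n\frac{t^j}{(1+d_1t)\cdots(1+d_{j+1}t)}\pmod{t^{n+1}},\qquad d_i=1+a_1+\dots+a_i. \tag{1}$$
This is a power series version of the Engel expansion of a real number; the value of $d_{n+1}$ is irrelevant. Since $s_j-a_j$ is an integer polynomial in $a_1,\dots,a_{j-1}$, formula (1) defines a bijection of $\mathbb Z^n$.

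**Theorem A.** *Let $n\le4$ and $s\in\mathbb Z^n$. The following are equivalent:*

- (a) *$s$ is the vector of Segre degrees of a closed subscheme $Z\subsetneq\mathbb P^n$.*
- (b) *$s$ is the vector of Segre degrees of a reduced closed subscheme $Z\subsetneq\mathbb P^n$.*
- (c) *$s$ is the vector of Segre degrees of a nonzero saturated lexicographic ideal.*
- (d) *The Macaulay coefficients of $s$ are nonnegative.*

No hypothesis is placed on $Z$ in (a). When $s_1=0$, put $e=s_2$ and $a=s_3+e(e+1)$. Condition (d) then reads
$$e\ge0,\qquad a\ge0,\qquad s_4\ \ge\ e(e^2+e+1)-a(a+3e+2). \tag{2}$$

The first inequality beyond the multiplicity holds in every codimension.

**Theorem B.** *Let $n>c\ge1$ and $e\ge1$. There is a subscheme $Z\subset\mathbb P^n$ of codimension $c$ with $(s_c,s_{c+1})=(e,s)$ if and only if $s\ge-e(e+c-1)$.*

This classifies the Segre classes of curves in every $\mathbb P^n$. Theorem A also applies to the Segre zeta function $\zeta_I(t)$ of [Al1].

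**Corollary C.** *A polynomial $s_1t+\dots+s_4t^4\in\mathbb Z[t]$ is the truncation of $\zeta_I(t)$ for some nonzero homogeneous ideal $I$, in some polynomial ring over $\Bbbk$, if and only if its Macaulay coefficients are nonnegative.*

The difficult part is the last inequality in (2). The Segre degrees only see large powers of an ideal, and we must use them to control the ideal itself with no loss in the leading constant. Proposition 4.6 does this by writing the powers of an integrally closed ideal as an average of simpler families of ideals.

Among earlier constraints on Segre classes, two are closest to ours:

- The projective degrees of a rational map, which encode the Segre degrees of its base scheme, are log-concave. Huh [Huh] showed that, up to positive multiples, log-concavity without internal zeros characterizes the multidegrees of subvarieties of a product of two projective spaces.
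- Aluffi proved that $\zeta_I$ is rational with nonnegative numerator [Al1], and that the numerator of $1-\zeta_I$ is log-concave [Al2]. See also [CR2].

These constraints are unaffected by the scaling $s_j\mapsto m^js_j$ that comes from replacing an ideal by its $m$-th power. The inequalities (2) are of a different kind: every vector with $s_1=0<s_2$ satisfies them after a large scaling. For instance, $(0,2,-4,-7)$ gives log-concave projective degrees for forms of large degree, yet it is not a vector of Segre degrees, whereas $(0,2,-4,-6)$ is. The recent papers [CC, CR3] extend the numerical criteria for integral dependence, which is a different question. Our use of convex bodies follows [KK, May, DST, Al3].

We expect Theorem A to hold for all $n$. We prove that (d) implies (a), (b) and (c) for all $n$, but **we do not prove (a) ⇒ (d) for $n\ge5$**.

**Outline.** Section 2 fixes notation and collects standard facts. Section 3 treats lexicographic ideals and proves Theorem B. Section 4 compares the Segre class of a space curve with its genus. Theorem A is proved in Section 5 and Corollary C in Section 6.

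## 2. Preliminaries and notation

**2.1.** Segre degrees do not change when we extend the field or replace the ideal sheaf $\mathscr I$ of $Z$ by its integral closure. The degree $s_j$ does not change when we pass to a general linear section of dimension at least $j$. When proving inequalities we may thus take $\Bbbk$ algebraically closed and uncountable. An integrally closed ideal sheaf stays integrally closed on a general hyperplane, by Bertini's theorem on the normalized blow-up. Asymptotic Riemann–Roch on the blow-up gives
$$\chi\big((\mathcal O/\mathscr I^k)(-1)\big)=s_nk^n/n!+O(k^{n-1}). \tag{3}$$

**2.2.** Fix a very general flag $\mathbb P^0\subset\dots\subset\mathbb P^n$. For a subscheme $Y\subsetneq\mathbb P^n$, let $E_j(Y)$ be the saturated ideal of $Y\cap\mathbb P^{j-1}$ modulo the image of the saturated ideal of $Y\cap\mathbb P^j$. It is a finite-dimensional graded vector space. The coordinate ring of $Y$ has Hilbert series $\sum_jE_j(z)/(1-z)^{n-j+1}$, where $E_j(z)$ is the Hilbert series of $E_j(Y)$. Hence
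$$\chi(\mathcal O_Y(-1))=\sum_{j=1}^n(-1)^{n-j}\sum_d\binom d{n-j}\dim E_j(Y)_d. \tag{4}$$

**2.3.** Let $\mathfrak q_k$ be nonzero monomial ideals in $m$ variables with $\mathfrak q_k\mathfrak q_l\subseteq\mathfrak q_{k+l}$. Their *limit body* $\Gamma$ is the closure of $\{\alpha/k:x^\alpha\in\mathfrak q_k\}$. It is convex, and $\Gamma+\mathbb R_{\ge0}^m=\Gamma$. If $\alpha/k$ lies in a fixed compact subset of the interior of $\Gamma$ and $k\gg0$, then $x^\alpha\in\mathfrak q_k$ [KK]. So, on bounded polyhedra, normalized sums over the monomials outside $\mathfrak q_k$ converge to integrals over the complement of $\Gamma$.

**2.4.** We use the following count three times. Suppose that the set $\mathcal S_k$ of monomials outside $\mathfrak q_k$ is finite, and let $w\in\mathfrak q_1$ be a monomial. For each $m\in\mathcal S_k$ choose $s(m)\le k$ with $w^{s(m)}\mid m$. Division by $w^s$ injects $\{m:s(m)\ge s\}$ into $\mathcal S_{k-s}$. Therefore
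$$\sum_{m\in\mathcal S_k}s(m)\le\sum_{k'<k}|\mathcal S_{k'}|. \tag{5}$$

**2.5.** Let $R=K[x,y]$ for a field $K$, and write $\lambda(\mathfrak b)=\dim_KR/\mathfrak b$. Let $\mathcal V$ be a finite set of divisorial valuations centered at maximal ideals. For $\tau\in\mathbb R^{\mathcal V}$ put
$$\mathfrak v(\tau)=\{g\in R:\ v(g)\ge\tau_v\text{ for all }v\in\mathcal V\}.$$
Realize $\mathcal V$ by exceptional curves $F_v$ on a sequence of point blow-ups, and set $\langle D,D'\rangle=-D\cdot D'$. We need three consequences of Zariski's theory of integrally closed ideals in dimension two [Li], [SH, Chapter 14].

(i) Products of integrally closed ideals are integrally closed. If $\tau(\mathbf n)$ is a rational linear function of $\mathbf n\in\mathbb N^m$, then $\bigoplus_{\mathbf n}\mathfrak v(\tau(\mathbf n))$ is a finitely generated $R$-algebra. This follows from Gordan's lemma, applied to the pairs $(\mathbf n,D)$ with $D$ anti-nef and $D\ge\sum\tau_v(\mathbf n)F_v$.

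(ii) We have $\lambda(\mathfrak v(\tau))=\varphi(\tau)+O(1+|\tau|)$, where
$$\varphi(\tau)=\max_{P\text{ anti-nef}}\Big(\big\langle P,\textstyle\sum\tau_vF_v\big\rangle-\tfrac12\langle P,P\rangle\Big).$$
This is Riemann–Roch together with Zariski decomposition: the maximum is attained at the least real anti-nef divisor above $\sum\tau_vF_v$. The function $\varphi$ is convex and homogeneous of degree two.

(iii) Let $I\subseteq J$ have finite colength, with $I$ integrally closed. Let $D_I,D_J$ be their divisors on a model where both are principal. Then $\langle D_I,D_I-D_J\rangle\ge\dim_KJ/I$. Indeed, let $(m_q)$ and $(n_q)$ be the point bases of $I$ and $\overline J$. By the Hoskin–Deligne formula,
$$\langle D_I,D_I-D_J\rangle-\dim_K\overline J/I=\sum_q[\kappa(q):K]\,\frac{(m_q-n_q)(m_q-n_q-1)}2\ge0.$$

## 3. Lexicographic ideals, Macaulay coefficients, and curves

**Proposition 3.1.** *Let $n\ge1$ and $a_1,\dots,a_n\ge0$. Let $f_j\in\Bbbk[x_j,\dots,x_{n+1}]$ be a nonzero form of degree $a_j$. Then the subscheme of $\mathbb P^n$ defined by*
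$$f_1\cdot\big(x_1,\ f_2\cdot\big(x_2,\ \dots,\ f_{n-1}\cdot(x_{n-1},f_n)\dots\big)\big)$$
*has Macaulay coefficients $a_1,\dots,a_n$. For $f_j=x_j^{a_j}$ the ideal is saturated and lexicographic. For general $f_j$ the subscheme is reduced.*

*Proof.* Write $F(t)=1-\sum s_jt^j$. Multiplying an ideal by a form of degree $a$ replaces $E$ by $E+aH$. It therefore replaces $F(t)$ by $(1+at)^{-1}F(t/(1+at))$. In (1) this adds $a$ to every $d_i$, so it adds $a$ to $a_1$ and fixes the other coefficients.

Regarding a subscheme of a hyperplane as a subscheme of $\mathbb P^n$ multiplies $1-F$ by $t/(1+t)$ [Fu, Example 4.2.6]. This replaces $F$ by $(1+tF)/(1+t)$, so it puts a zero in front of the Macaulay coefficients.

The first assertion follows by induction on $n$. The choice $f_j=x_j^{a_j}$ gives the usual form of a saturated lexicographic ideal. For general $f_j$, each product $f_j\cdot J$ equals $(f_j)\cap J$, which gives reducedness. ∎

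If $a_1=0$, $a_2=e$ and $a_3=a$, then expanding (1) gives
$$s_2=e,\qquad s_3=a-e(e+1),\qquad s_4=a_4+e(e^2+e+1)-a(a+3e+2). \tag{6}$$
Likewise, if $a_1=\dots=a_{c-1}=0$ and $a_c=e$, then $s_c=e$ and $s_{c+1}=a_{c+1}-e(e+c-1)$.

*Proof of Theorem B.* Proposition 3.1 gives existence. For the inequality we may assume $n=c+1$.

The space $E_c(V(\mathscr I^k))$ is a quotient of $\Bbbk[x_1,\dots,x_c]$ of dimension $ek^c/c!+O(k^{c-1})$. For $k=1$ its dimension is at most $e$, since a minimal reduction has colength equal to the multiplicity. Let $\mathfrak q_k$ be the corresponding initial ideal, and let $x_i^{p_i}$ be the least pure powers in $\mathfrak q_1$. Then $\sum(p_i-1)\le e-1$.

Applying (5) to each $x_i^{p_i}$ gives
$$\sum_dd\,\dim E_c(V(\mathscr I^k))_d\le(e+c-1)\,\frac{e\,k^{c+1}}{(c+1)!}+O(k^c).$$
Now (3) and (4) give $s_{c+1}\ge-e(e+c-1)$. ∎

## 4. Segre classes and the genus of space curves

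**Setup 4.1.** Let $C\subset\mathbb P^3$ be a one-dimensional subscheme whose ideal sheaf $\mathscr I$ is integrally closed. Put
$$e=s_2(C),\qquad a=s_3(C)+e(e+1),\qquad\ell=\deg C,\qquad h_d=\dim E_2(C)_d.$$
Let $p$ be the least $d$ with $h_d=0$. This is the regularity of the ideal of a general plane section. We have $\sum h_d=\ell$ and $p\le\ell\le e$. By (4),
$$b:=\dim E_3(C)=\chi(\mathcal O_C(-1))+\sum_dd\,h_d.$$
Let $C_0\subseteq C$ be obtained by removing the zero-dimensional associated points, and let $\mathscr I_0$ be its ideal sheaf. It is integrally closed.

If $p=\ell$, the plane section lies on a line. It is then a local complete intersection, so $\ell=e$. In particular, $p<e$ implies $p\ge2$.

**Lemma 4.2.** *We have $s_3(C)\ge s_3(C_0)+\operatorname{length}(\mathscr I_0/\mathscr I)$.*

*Proof.* At each point of the support of $\mathscr I_0/\mathscr I$, the Rees valuations centered there give an integrally closed ideal $\mathfrak q$ of finite colength with $\mathscr I=\mathscr I_0\cap\mathfrak q$. By [Wa, Theorem 2.1], there is a composition series of integrally closed ideals from $\mathfrak q$ to the unit ideal. Intersecting with $\mathscr I_0$ gives such a series from $\mathscr I$ to $\mathscr I_0$.

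Along this series $s_1$ and $s_2$ are constant, and $s_3$ does not increase, by (3). By [CR1, Theorem A], it decreases at every step. ∎

**Lemma 4.3.** *If $e=\ell$, then $b\le a$.*

*Proof.* By Lemma 4.2 we may assume $C=C_0$. Since $e=\ell$, the ideal $\mathscr I$ equals a minimal reduction at each generic point. So two general forms of large degree $D$ in $\mathscr I$ link $C$ to a Cohen–Macaulay curve $C'$ with no component in common with $C$.

Linkage gives $(\mathscr I+\mathscr I_{C'})/\mathscr I\cong\omega_C(4-2D)$. Hence
$$\operatorname{length}(C\cap C')=2\chi(\mathcal O_C)+(2D-4)e.$$
This length is at most the total multiplicity of $\mathscr I\mathcal O_{C'}$, which is $E\cdot(DH-E)^2=2De+s_3$. Therefore
$$a\ge2\Big(\chi(\mathcal O_C(-1))+\binom e2\Big)\ge2b\ge b.\qquad∎$$

The next proof is the classical count of focal points on a congruence of lines.

**Lemma 4.4.** *If $p\ge5$, $\ell\le2p-3$ and $e\le2p-2$, then $C$ contains a plane curve of degree at least $p$.*

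*Proof.* A general plane section has degree at most $2(p-2)+1$, and it imposes dependent conditions on forms of degree $p-2$. By [BGI, Lemma 34], some line meets it in length at least $p$.

So there is an irreducible family of lines, each meeting $C_0$ in finite length at least $p$, with a member in a general plane. This family has dimension at least two, and its lines have no common point. Choose in it a smooth irreducible locally closed surface $\Sigma$ whose lines have no common point. Let $\phi:\mathcal L\to\mathbb P^3$ be the map from the universal line over $\Sigma$.

If $\phi$ is not dominant, its image is dense in a surface with a two-dimensional family of lines, that is, in a plane. A general line of this plane meets $C_0$ in length at least $p$, and we are done.

Suppose that $\phi$ is dominant. Its ramification divisor has degree $-2+4=2$ on a general fiber. After shrinking $\Sigma$, we have $\phi^{-1}(C_0)=\sum m_iD_i$ with horizontal prime divisors $D_i$. Each $D_i$ dominates a component $C_i$ of $C_0$, so it has multiplicity $\rho_i\ge1$ in the ramification divisor.

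The log canonical threshold of $\mathscr I$ at the generic point of $C_i$ is at most $(\rho_i+1)/m_i$. By Corti's inequality $e(\mathfrak a)\ge4/\operatorname{lct}(\mathfrak a)^2$ (see [dFEM]), the multiplicity of $\mathscr I$ there is at least $4m_i^2/(\rho_i+1)^2$.

A general fiber meets $\bigcup D_i$ in one or two points. In the first case $\rho_1\le2$ and $m_1\ge p$, so $e\ge4p^2/9$. In the second case both ramification orders are $1$, and the two multiplicities add up to at least $p$. The two points lie on different components of $C_0$, or on one component of degree at least two, so $e\ge p^2/2$. Both bounds contradict $e\le2p-2$. ∎

**Theorem 4.5.** *Assume Setup 4.1. If $p=e$, then $b\le a$. If $p<e$, then*
$$b\le a+\frac{e(e-p)(p-1)}p+3(e-p)-p-2.$$

*Proof.* The first statement is a case of Lemma 4.3. Put $y=e-p\ge1$. The second statement says that
$$b-a\le(y-1)(p-1)+\frac{y^2(p-1)}p+3y-3.$$
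If $e=\ell$, this follows from Lemma 4.3. So let $e>\ell$. Then $\ell>p$ and $y\ge2$.

Proposition 4.6 below gives $h^0(\mathcal O_C(-1))\le a$. Also $\sum d\,h_d\le\binom p2+(\ell-p)(p-1)$ and $\ell-p\le y-1$. So it suffices to show that
$$\binom p2-h^1(\mathcal O_C(-1))\le\frac{y^2(p-1)}p+3y-3.$$
The right side is at least $\binom p2$ if $p\le4$, and also if $p\ge5$ and $y\ge p-1$. In the remaining case Lemma 4.4 applies, and the plane subcurve gives $h^1(\mathcal O_C(-1))\ge\binom p2$. ∎

We now prove the estimate used above. The idea is to adjoin sections of negative degree to the ideal, one at a time. Adjoining a section gains degree, but it creates an error term of unknown sign. The error is a difference quotient in an auxiliary index. It cancels exactly when the power of the ideal and the auxiliary index are averaged against the same geometric distribution.

**Proposition 4.6.** *Assume Setup 4.1. Then $h^0(\mathcal O_C(-1))\le s_3(C)+e(\ell+2)$.*

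*Proof.* By Lemma 4.2 we may assume $C=C_0$.

**The generic fiber.** Project from a line disjoint from $C$. The complement of the line is $\operatorname{Spec}\mathcal A$ over $\mathbb P^1$, where $\mathcal A=\operatorname{Sym}(\mathcal O(-1)^{2})$. Let $R=K[x,y]$ be the generic fiber of $\mathcal A$, and let $I\subset R$ be the ideal of $C$. It is integrally closed, with colength $\ell$ and multiplicity $e$.

For an ideal $\mathfrak b\subseteq R$ containing a power of $I$, the image of $\mathcal A$ in $R/\mathfrak b$ is a vector bundle on $\mathbb P^1$ of rank $\lambda(\mathfrak b)$. Let $\delta(\mathfrak b)$ be its degree. If $\mathfrak b'\subseteq\mathfrak b$, and $\mathfrak b/\mathfrak b'$ has a $K$-basis of global sections of twists $\mathcal A(m_i)$, then
$$\delta(\mathfrak b')-\delta(\mathfrak b)\ge-\sum m_i. \tag{7}$$
By (3), $\delta(I^k)\le s_3k^3/6+O(k^2)$.

For $\mu\ge1$ let $L(\mu)\subset R$ be generated by $I$ and lifts of $H^0(\mathcal O_C(-\mu))$. These ideals are proper, since sections of negative degree are nilpotent. Let $\mu_1>\dots>\mu_r$ be the values with $L(\mu)\ne L(\mu+1)$, and put $L_j=L(\mu_j)$ and $\mu_{r+1}=0$. Splitting the direct image of $\mathcal O_C$ into line bundles gives
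$$h^0(\mathcal O_C(-1))\le\sum_{\mu\ge1}\dim_KL(\mu)/I=\sum_{j=1}^r(\mu_j-\mu_{j+1})\dim_KL_j/I. \tag{8}$$

**The averages.** Let $N$ be a large integer and $t=N/(N+1)$. We write $\mathbb E$ for the expectation when all indices are independent and each takes the value $m\ge0$ with probability $(1-t)t^m$. Each index has mean $N$. For a sequence $X$ of polynomial growth,
$$\mathbb E\sum_{j=1}^kX_{k-j}=N\,\mathbb EX_k,\qquad\mathbb E\sum_{j=1}^kjX_{k-j}=N(N+1)\,\mathbb EX_k,\qquad N\,\mathbb E(X_{c+1}-X_c)=\mathbb E(X_c-X_0). \tag{9}$$

**The families.** We construct ideals $I=J_0\subset\dots\subset J_r$ with $J_i\subseteq L_i$, and families $\mathfrak f^i_{\mathbf n}$ indexed by $\mathbf n=(k,c_1,\dots,c_i)\in\mathbb N^{i+1}$. They do not depend on $N$, and they have the following form:

$(*)$ $\mathfrak f^i_{\mathbf n}=\mathfrak v(\tau(\mathbf n))$, where the valuations are centered on $V(I)$, the function $\tau$ is rational linear, and the coefficient of $k$ in $\tau_v$ is $v(J_i)$.

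Start with $\mathfrak f^0_k=I^k$. Suppose that $\mathfrak f=\mathfrak f^{i-1}$ is given, with valuations $\mathcal V$. We suppress the indices $c_1,\dots,c_{i-1}$ and write $c=c_i$.

Let $f=f_i$ be a general $\Bbbk$-linear combination of generators of $I$ and of lifts of a basis of $H^0(\mathcal O_C(-\mu_i))$. Then $f\notin J_{i-1}$, and $v(f)=v(L_i)\le v(J_{i-1})$ for $v\in\mathcal V$. Define
$$J_i=J_{i-1}+(f),\qquad\mathfrak c_{k,c}=\mathfrak f_{k+c}:f^c,\qquad\mathfrak m_{k,c}=\sum_{j=0}^kf^j\mathfrak c_{k-j,c}.$$
The ideal $\mathfrak c_{k,c}$ is given by the thresholds $\tau_v+c\,(v(J_{i-1})-v(L_i))$. In particular,
$$\mathfrak c_{k+1,c}:f=\mathfrak c_{k,c+1}\subseteq\mathfrak c_{k,c}.$$
Since $\mathfrak m_{k+1,c}=\mathfrak c_{k+1,c}+f\mathfrak m_{k,c}$, it follows that $\mathfrak m_{k+1,c}:f=\mathfrak m_{k,c}$.

By 2.5(i), the algebra $\mathcal M=\bigoplus\mathfrak m_{\mathbf n}T^{\mathbf n}\subseteq R[T_0,\dots,T_i]$ is finitely generated. It agrees with $R[T]$ away from $V(I)$. Define $\mathfrak f^i$ by the normalization $\overline{\mathcal M}=\bigoplus\mathfrak f^i_{\mathbf n}T^{\mathbf n}$.

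We check $(*)$. The ring $\overline{\mathcal M}$ is cut out in $R[T]$ by the valuations $\tilde v$ of its finitely many height one primes $P\supseteq I$. By Abhyankar's inequality, their restrictions $v$ to $\operatorname{Frac}R$ are divisorial.

Put $u=fT_0$. The equality $\mathfrak m_{k+1,c}:f=\mathfrak m_{k,c}$ embeds $\mathcal M/u\mathcal M$ in $R[T]/(u)$, so no associated prime of $u\mathcal M$ contains $I$. Since $P\cap\mathcal M$ has height one, we get $u\notin P$. Thus $-\tilde v(T_0)=v(f)$. Since $J_{i-1}T_0\subset\mathcal M$, we have $v(J_{i-1})\ge v(f)$. Hence $-\tilde v(T_0)=v(J_i)$, which proves $(*)$.

The finite module $\overline{\mathcal M}/\mathcal M$ is killed by a power of $I$, so its Krull dimension is at most $i+2$. Put $\epsilon_{\mathbf n}=\dim_K\mathfrak f^i_{\mathbf n}/\mathfrak m_{\mathbf n}$. Then $\sum_{|\mathbf n|\le x}\epsilon_{\mathbf n}=O(x^{i+2})$, and therefore
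$$\mathbb E\,\epsilon_{\mathbf n}=O(N),\qquad\mathbb E\,|\mathbf n|\epsilon_{\mathbf n}=O(N^2). \tag{10}$$
The same holds with $k$ replaced by $k+N$, because $t^{-N}$ is bounded. Finally, put
$$\Delta_i=\mathbb E\big[\lambda(\mathfrak c_{k,c})-\lambda(\mathfrak f_k)\big]\ge0.$$

**Claim 4.7.** *We have*
$$\mathbb E\lambda(\mathfrak f^i)=\mathbb E\lambda(\mathfrak f^{i-1})+O(N),\qquad\mathbb E\delta(\mathfrak f^{i-1})\ge\mathbb E\delta(\mathfrak f^i)+\mu_iN\Delta_i-O(N^2).$$

*Proof of the claim.* Filter $\mathfrak m_{k,c}$ by $G_j=\sum_{l\le j}f^l\mathfrak c_{k-l,c}$. For $1\le j\le k$, multiplication by $f^j$ gives an isomorphism
$$\mathfrak c_{k-j,c}/\mathfrak c_{k-j,c+1}\cong G_j/G_{j-1}.$$
Indeed, if $f^jg\in G_{j-1}$, then dividing by $f^{j-1}$ and using $v(f)\le v(J_{i-1})$ shows that $fg\in\mathfrak c_{k-j+1,c}$.

This map depends only on $f$ modulo $I$, which is a section of $\mathcal O_C(-\mu_i)$. Lifting that section locally on $\mathbb P^1$ gives an injection of the corresponding vector bundles, with the source twisted by $\mathcal O(j\mu_i)$.

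Write $\partial\lambda_{k,c}=\lambda(\mathfrak c_{k,c+1})-\lambda(\mathfrak c_{k,c})$, and define $\partial\delta_{k,c}$ in the same way. We obtain
$$\lambda(\mathfrak c_{k,c})-\lambda(\mathfrak m_{k,c})=\sum_{j=1}^k\partial\lambda_{k-j,c},$$
$$\delta(\mathfrak c_{k,c})-\delta(\mathfrak m_{k,c})\ge\sum_{j=1}^k\big(\partial\delta_{k-j,c}+j\mu_i\,\partial\lambda_{k-j,c}\big).$$
Take expectations and apply (9). The terms $\mathbb E\lambda(\mathfrak c)$ and $\mathbb E\delta(\mathfrak c)$ cancel, leaving
$$\mathbb E\lambda(\mathfrak m)=\mathbb E\lambda(\mathfrak f),\qquad\mathbb E\delta(\mathfrak f)\ge\mathbb E\delta(\mathfrak m)+\mu_i(N+1)\Delta_i.$$

By finite generation, $\mathfrak f^i_{\mathbf n}/\mathfrak m_{\mathbf n}$ is spanned by products of $O(|\mathbf n|)$ elements from a fixed finite subset of $R$. So (7) gives $\delta(\mathfrak m_{\mathbf n})\ge\delta(\mathfrak f^i_{\mathbf n})-O(|\mathbf n|)\epsilon_{\mathbf n}$. Now use (10). ∎

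**Claim 4.8.** *We have $\Delta_1+\dots+\Delta_j\ge N^2\dim_KL_j/I-O(N)$.*

*Proof of the claim.* For $i<j$ put
$$\Psi_i=\mathbb E\big[\lambda(\mathfrak f^i_{k+N}:L_j^N)-\lambda(\mathfrak f^i_k)\big],$$
and put $\Psi_j=0$. Take $P=kD_I$ in 2.5(ii) and apply 2.5(iii). This gives $\Psi_0\ge N^2\dim_KL_j/I-O(N)$. So it suffices to prove that
$$\Delta_i+\Psi_i\ge\Psi_{i-1}-O(N)\qquad(1\le i\le j).$$

Use the notation of step $i$. Let $\mathfrak c^*_{k,c}$ be obtained from $\mathfrak c_{k,c}$ by raising each threshold by $N(v(L_i)-v(L_j))$. Averaged over $c$, its thresholds are those of $\mathfrak f_{k+N}:L_j^N$. By 2.5(ii) and Jensen's inequality,
$$\Delta_i+\mathbb E[\lambda(\mathfrak c^*)-\lambda(\mathfrak c)]\ge\Psi_{i-1}-O(N).$$
This settles the case $i=j$. For $i<j$ it remains to show that $\Psi_i\ge\mathbb E[\lambda(\mathfrak c^*)-\lambda(\mathfrak c)]-O(N)$.

Suppress $c$. Choose $f'\in L_j$ with $v(f')=v(L_j)$ for all $v\in\mathcal V$, and put
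$$\mathfrak z=\mathfrak m_k\cap(\mathfrak m_{k+N}:f'^N).$$
Let $\Lambda\subset\operatorname{Frac}R$ consist of the elements that satisfy the inequalities defining $\mathfrak c_k$. Then $\Lambda\cap R=\mathfrak c_k$ and $f^{-N}\mathfrak m_{k+N}\subseteq\mathfrak m_k+\Lambda$. So multiplication by $(f'/f)^N$ gives a map
$$\mathfrak z\longrightarrow(\mathfrak m_k+\Lambda)/\Lambda\cong\mathfrak m_k/\mathfrak c_k.$$
Its kernel lies in $\mathfrak c_k^*$. Counting dimensions,
$$\lambda(\mathfrak z)-\lambda(\mathfrak m_k)\ge\lambda(\mathfrak c_k^*)-\lambda(\mathfrak c_k).$$

By $(*)$, the ideal $\mathfrak f^i_{k+N}:L_j^N$ lies in $\mathfrak f^i_k\cap(\mathfrak f^i_{k+N}:f'^N)$. The latter has colength at least $\lambda(\mathfrak z)-\epsilon_k-\epsilon_{k+N}$. Also $\lambda(\mathfrak f^i_k)\le\lambda(\mathfrak m_k)$. We conclude by (10). ∎

**Claim 4.9.** *We have $\mathbb E\delta(\mathfrak f^r)\ge-e(\ell+2)N^3-o(N^3)$.*

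*Proof of the claim.* Write $\mathbf n=(n_0,\dots,n_r)$, with unit vectors $\mathbf e_i$. By construction $\mathfrak f^r_{\mathbf e_0}\supseteq J_r$, and $\mathfrak f^r_{\mathbf e_i}\supseteq J_{i-1}:f_i$ for $i\ge1$. The ideals on the right have colengths $\ell_i\ge1$ with $\sum_{i=0}^r\ell_i=\ell$.

Fix a monomial order on $R$. The initial ideal of $\mathfrak f^r_{\mathbf e_i}$ contains pure powers $x^{p_{i1}}$ and $y^{p_{i2}}$ with $p_{il}\ge1$ and $p_{i1}+p_{i2}-2\le\ell_i-1$.

Let $m$ be a monomial outside $\operatorname{in}(\mathfrak f^r_{\mathbf n})$. Choose a divisor $\prod_ix^{p_{i1}s_{i1}}y^{p_{i2}s_{i2}}$ of $m$, subject to $s_{i1}+s_{i2}\le n_i$, with $\sum s_{il}$ maximal. Some constraint is strict, since otherwise $m$ would lie in the initial ideal. So the cofactor has bounded degree, and
$$\deg m\le\sum_{i,l}(p_{il}-1)s_{il}+|\mathbf n|+O(1).$$
By (5), applied in the index $n_i$, and by (9), we have $\mathbb E\sum_ms_{il}\le N\,\mathbb E\lambda(\mathfrak f^r)$. Claim 4.7 gives $\mathbb E\lambda(\mathfrak f^r)=eN^2+O(N)$.

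By 2.5(ii), $\lambda(\mathfrak f^r_{\mathbf n})$ is a continuous homogeneous function of degree two, up to $O(1+|\mathbf n|)$. As $N\to\infty$, the vector $\mathbf n/N$ converges, with all moments, to $r+1$ independent exponential variables. Their sum $S$ is independent of their direction and satisfies $\mathbb ES^3=(r+3)\,\mathbb ES^2$. Hence
$$\mathbb E\big[|\mathbf n|\,\lambda(\mathfrak f^r_{\mathbf n})\big]=(r+3)eN^3+o(N^3).$$
Since $\sum(\ell_i-1)+r+3=\ell+2$, the claim follows from (7). ∎

We finish the proof of the proposition. Summation by parts, Claim 4.8 and (8) give
$$\sum_i\mu_i\Delta_i\ge N^2h^0(\mathcal O_C(-1))-O(N).$$
With Claims 4.7 and 4.9 we obtain
$$s_3N^3+O(N^2)\ \ge\ \mathbb E\delta(I^k)\ \ge\ \big(h^0(\mathcal O_C(-1))-e(\ell+2)\big)N^3-o(N^3).$$
Let $N\to\infty$. ∎

**Example 4.10.** The coefficient of $s_3$ in Proposition 4.6 is optimal, since an isolated reduced point adds one to both sides. Integral closedness cannot be dropped. The ideals $(x^2,y^2,xyz^m)$ all have the Segre class of $(x,y)^2$, while $h^0(\mathcal O_C(-1))\ge m$.

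## 5. Segre classes in $\mathbb P^4$

**Setup 5.1.** Let $Z\subset\mathbb P^4$ have codimension two and integrally closed ideal sheaf $\mathscr I$. Apply Setup 4.1 to $C=Z\cap\mathbb P^3$. Put
$$A_k=E_2(V(\mathscr I^k)),\qquad B_k=E_3(V(\mathscr I^k))=\mathfrak a_k/\mathfrak b_k.$$
Here $\mathfrak a_k$ is the saturated ideal of $V(\mathscr I^k)\cap\mathbb P^2$ in the coordinate ring $S$ of $\mathbb P^2$, and $\mathfrak b_k$ is the image of the saturated ideal on $\mathbb P^3$. Define
$$M_1=\lim\frac6{k^3}\sum_dd\dim(A_k)_d,\qquad M_2=\lim\frac{12}{k^4}\sum_dd^2\dim(A_k)_d,$$
$$\varepsilon=\lim\frac6{k^3}\dim B_k,\qquad W=\limsup\frac{24}{k^4}\sum_dd\dim(B_k)_d.$$
The first two limits exist by 2.3, and the third by (3) and (4). Put $\sigma=e(e+1)-M_1$. Formulas (3) and (4) give
$$a=\sigma+\varepsilon,\qquad s_4\ge M_2-W. \tag{11}$$

**Lemma 5.2.** *We have $\sigma\ge e(e-p)(p-1)/p$, and $\sigma=0$ if $p=e$. Moreover,*
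$$M_2\ge e(e^2+e+1)-\sigma(\sigma+3e+2).$$

*Proof.* Let $\Gamma\subset\mathbb R^2_{\ge0}$ be the limit body of the initial ideals of the ideals defining the $A_k$. Let $g(y)$ be the length of $\{u\in[0,y]:(u,y-u)\notin\Gamma\}$. Then
$$\int g=e/2,\qquad M_1=6\int yg,\qquad M_2=12\int y^2g.$$
Let $\alpha$ be the least coordinate sum on $\Gamma$. Then $g(y)=y$ for $y<\alpha$. The function $g$ is convex on $[\alpha,\infty)$ and vanishes for $y\ge p$.

For $q\ge p$, convexity gives $e\le\alpha q$. Let $g_q$ be the analogous function for the triangle with vertices $(0,0)$, $(e/q,0)$, $(0,q)$. It has integral $e/2$, and its values of $M_1$ and $M_2$ are $e(q+e/q)$ and $e(q^2+e+e^2/q^2)$.

The difference $g-g_q$ is nonnegative on $[0,\alpha)$, convex on $[\alpha,q]$, and zero from $q$ on. So it is first nonnegative and then nonpositive. Hence $\int\psi g\le\int\psi g_q$ for every $\psi$ that is increasing on $[0,q]$.

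Taking $q=p$ and $\psi=y$ gives the lower bound on $\sigma$. Taking $q=e$ and $\psi=2ey-y^2$ gives
$$M_2\ge e(e^2+e+1)-4e\sigma.$$
If $2\le p<e$, then $\sigma\ge(e-p)(p-1)\ge e-2$, so $4e\le\sigma+3e+2$. If $p=e$, the plane section is a complete intersection of type $(1,e)$. Then $g=g_e$ and $\sigma=0$. ∎

**Proposition 5.3.** *If $p<e$, then $W\le\varepsilon(4p+b+4)$. If $p=e$, then $W\le\varepsilon(3e+b+2)$.*

We first deduce the main result.

*Proof of Theorem A.* Proposition 3.1 shows that (d) implies (b) and (c). Each of these implies (a).

Assume (a). Write the ideal sheaf as a form times an ideal sheaf of codimension at least two. By the proof of Proposition 3.1, $a_1$ is the degree of the form, and removing the form does not change the other coefficients. So we may assume $a_1=0$.

The first nonzero Macaulay coefficient is a multiplicity, hence positive. The next one is nonnegative by Theorem B. It remains to show that $a_4\ge0$ when $Z\subset\mathbb P^4$ has codimension two. We may assume Setup 5.1.

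Proposition 5.3, Theorem 4.5 and Lemma 5.2 give, in both cases,
$$W\le\varepsilon(a+\sigma+3e+2).$$
By (11) and Lemma 5.2,
$$\begin{aligned}s_4&\ge e(e^2+e+1)-\sigma(\sigma+3e+2)-\varepsilon(\varepsilon+2\sigma+3e+2)\\&=e(e^2+e+1)-a(a+3e+2).\end{aligned}$$
By (6), this says that $a_4\ge0$. ∎

For Proposition 5.3 we need a continuous form of (5).

**Lemma 5.4.** *Let $P,\Gamma\subset\mathbb R^m$ be convex, with $\Omega=P\setminus\Gamma$ bounded and of positive volume. Let $w\in P\cap\Gamma$. Suppose that $\theta:\Omega\to[0,1]$ is measurable and that $\alpha\in\theta(\alpha)w+(1-\theta(\alpha))P$ for all $\alpha\in\Omega$. Then the mean of $\theta$ on $\Omega$ is at most $1/(m+1)$.*

*Proof.* For $s<1$, convexity puts $\{\theta\ge s\}$ inside $sw+(1-s)\Omega$. So this set has volume at most $(1-s)^m\operatorname{vol}\Omega$. Integrate over $s$. ∎

*Proof of Proposition 5.3.* **The case $p<e$.** Let $y_1,\dots,y_q$ be a basis of $(\mathfrak a_1)_p$. They generate an ideal of regularity $p$ with one-dimensional quotient. By [Ch, GGP], its $k$-th power has regularity at most $kp$. So that power agrees with $\mathfrak a_k$ in degrees at least $kp$.

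Let $U\subseteq S[Y_1,\dots,Y_q]$ be the bigraded subring whose part of $Y$-degree $k$ is the preimage of $\mathfrak b_k$ under $Y_j\mapsto y_j$. Fix a monomial order. Let $\mathcal S_k$ be the set of monomials of $Y$-degree $k$ outside $\operatorname{in}(U)$. Those of $S$-degree $d$ give a basis of $(B_k)_{kp+d}$.

For each variable $x_i$ of $S$, let $p_{ij}$ be least with $w_{ij}=Y_jx_i^{p_{ij}}\in\operatorname{in}(U)$. Then
$$\sum_{i,j}\max(p_{ij}-1,0)\le|\mathcal S_1|\le b.$$
Write $m\in\mathcal S_k$ as $m'\prod w_{ij}^{s_{ij}}$, with $m'$ divisible by no $w_{ij}$. Then $m'$ involves some $Y_j$, since otherwise $m\in\operatorname{in}(U)$. So $m'$ has bounded $S$-degree, and
$$\deg_Sm\le\sum\max(p_{ij}-1,0)\,s_{ij}+k+O(1).$$
The count (5) applies to each $w_{ij}$, because $\operatorname{in}(U)$ is multiplicatively closed. Therefore
$$\sum_dd\dim(B_k)_d\le\big(kp+k+O(1)\big)\dim B_k+b\sum_{k'<k}\dim B_{k'}.$$
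This gives $W\le\varepsilon(4p+4+b)$.

**The case $p=e$.** Choose coordinates $S=\Bbbk[x,u,z]$ with $\mathfrak a_1=(x,F)$, where $F\in\Bbbk[u,z]$ is monic of degree $e$ in $u$. If $e=1$ and $\mathfrak b_1$ contains a nonzero linear form, take $x$ to be that form. For a monomial order with $u>z$, we have $\operatorname{in}(\mathfrak a_k)=(x,u^e)^k$.

Let $\Gamma$ be the limit body of the ideals $\operatorname{in}(\mathfrak b_k)$, and put
$$\Omega=\{\alpha\in\mathbb R^3_{\ge0}:\alpha_1+\alpha_2/e\ge1\}\setminus\Gamma.$$
This set is bounded. By 2.3, $\varepsilon=6\operatorname{vol}\Omega$ and $W=24\int_\Omega|\alpha|$, where $|\alpha|$ is the coordinate sum. It suffices to show that $4|\alpha|$ has mean at most $3e+b+2$ on each of
$$\Omega'=\Omega\cap\{\alpha_1\le1\},\qquad\Omega''=\Omega\cap\{\alpha_1\ge1\}.$$
We ignore a piece of volume zero.

Among the monomials outside $\operatorname{in}(\mathfrak b_1)$, let $b_1$ count those divisible by $x$, and let $b_2$ count those in $u^e\Bbbk[u,z]$. Then $b=b_1+b_2$. Let $\xi_i$ and $\eta_i$ be least such that
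$$x^{1+\xi_1},\quad xu^{\xi_2},\quad xz^{\xi_3},\quad u^{e+\eta_2},\quad u^ez^{\eta_3}$$
lie in $\operatorname{in}(\mathfrak b_1)$. If $b_1=0$, all $\xi_i$ vanish. Otherwise they are positive and $\sum(\xi_i-1)\le b_1-1$. The same holds for $b_2$ and the $\eta_i$.

*The piece $\Omega''$.* Here $b_1\ge1$. Apply Lemma 5.4 to $(\alpha_1-1)/\xi_1$, $\alpha_2/\xi_2$ and $\alpha_3/\xi_3$. The mean of $4|\alpha|$ is at most
$$4+\xi_1+\xi_2+\xi_3\le b_1+6.$$
This is at most $3e+b+2$ if $e\ge2$. It is also so if $e=1$, since our choice of $x$ then forces $b_2\ge1$.

*The piece $\Omega'$.* Use the nonnegative coordinates $\beta=1-\alpha_1$, $\gamma_2=\alpha_2-e\beta$ and $\gamma_3=\alpha_3$. Then
$$|\alpha|=1+(e-1)\beta+\gamma_2+\gamma_3.$$

The operator $\partial/\partial x$ maps $\mathfrak b_k$ into $\mathfrak b_{k-1}$. In characteristic zero it follows that $xm\in\operatorname{in}(\mathfrak b_k)$ implies $m\in\operatorname{in}(\mathfrak b_{k-1})$. In the limit, the complement of $\Gamma$ is stable under contraction toward $(1,0,0)$, and so is $\Omega'$. Hence $\{\beta\le s\}$ has volume at least $s^3\operatorname{vol}\Omega'$. So the mean of $4\beta$ is at most $3$.

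For $i=2,3$ write
$$\gamma_i=\theta_i\big((1-\beta)\xi_i+\beta\eta_i\big).$$
Convexity of $\Gamma$ gives $0\le\theta_i\le1$. Apply Lemma 5.4 with $w$ the exponent of each of the last four monomials listed above. It shows that $(1-\beta)\theta_i$ and $\beta\theta_i$ have mean at most $1/4$. Applied on the slices where $\beta$ is constant, it shows that $\theta_i$ has mean at most $1/3$.

If $b_1b_2=0$, the mean of $4(\gamma_2+\gamma_3)$ is therefore at most
$$\xi_2+\xi_3+\eta_2+\eta_3\le b+1.$$
Otherwise write $\gamma_i=\theta_i+(\xi_i-1)(1-\beta)\theta_i+(\eta_i-1)\beta\theta_i$. The mean of $4(\gamma_2+\gamma_3)$ is then at most
$$\tfrac83+(b_1-1)+(b_2-1)<b+1.$$
In both cases the mean of $4|\alpha|$ on $\Omega'$ is at most $4+3(e-1)+b+1=3e+b+2$. ∎

## 6. Segre zeta functions and lexicographic ideals

Let $I$ be a nonzero homogeneous ideal in a polynomial ring over $\Bbbk$. Its Segre zeta function is $\zeta_I(t)=\sum_{j\ge1}s_jt^j$, where $s_j$ is the $j$-th Segre degree of the subscheme defined by $I$ in $\mathbb P^N$ for $N\gg0$ [Al1].

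*Proof of Corollary C.* The first four coefficients of $\zeta_I$ are the Segre degrees of the intersection of that subscheme with a general $\mathbb P^4$. So their Macaulay coefficients are nonnegative by Theorem A. Conversely, Proposition 3.1 realizes any nonnegative Macaulay coefficients by a lexicographic ideal in five variables. ∎

Letting $n\to\infty$ in (1) gives a unique expansion with integers $d_i$,
$$1-\zeta_I(t)=\sum_{j\ge0}\frac{t^j}{(1+d_1t)\cdots(1+d_{j+1}t)}.$$
We have shown that $1\le d_1\le d_2\le d_3\le d_4$ for every $I$. The extension of Theorem A to all $n$ would say that the whole sequence is nondecreasing. This remains open.
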